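\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Aut}{\mathrm{Aut}~}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\Rist}{\mathrm{Rist}}

\title[Intersection growth and Boston's conjecture]{Branch groups with only small actions: intersection growth and Boston's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

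\begin{document}

\begin{abstract}
Boston conjectured that the branch groups are exactly the just-infinite pro-$p$ groups that embed with positive Hausdorff dimension in the group of $p$-adic automorphisms. Fariña-Asategui found counterexamples in 2025, which still have positive upper box dimension. We prove that no lower bound on the size of congruence quotients can take the place of positive dimension in the conjecture.

Firstly, for every prime $p$ we construct a just-infinite branch pro-$p$ group which, in every action on the $p$-adic tree, induces a group of logarithmic order at most $n^{1+o(1)}$ on the $n$th level. The exponent $1$ is optimal. In the defining branch action the bound improves to $n\omega(n)$, for any prescribed function $\omega$ tending to infinity, and this is best possible.

Secondly, for every $\epsilon>0$ we construct a hereditarily just-infinite group of $p$-adic automorphisms for which the same logarithmic order is eventually at least $p^{(1-\epsilon)n}$.
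\end{abstract}

\maketitle

\section{Introduction}

Consider a spherically homogeneous rooted tree $T$ in which every vertex has at least two immediate descendants, and write $T(n)$ for its $n$th level. For $G\le \Aut T$, the \textit{level stabilizer} $\St_G(n)$ is the kernel of the action of $G$ on $T(n)$. The elements of $G$ supported below a vertex $v$ form the \textit{rigid stabilizer} $\rist_G(v)$, and we put $\Rist_G(n):=\prod_{v\in T(n)}\rist_G(v)$. The group $G$ is \textit{branch} if it is transitive on each level and each $\Rist_G(n)$ has finite index in $G$. An infinite profinite group is \textit{just-infinite} if it has no non-trivial closed normal subgroup of infinite index. It is \textit{hereditarily just-infinite} if the same holds for all of its open subgroups, in which case it is not branch.

Let $T_p$ be the regular rooted tree of prime degree $p$, and let $W_p$ be the group of \textit{$p$-adic automorphisms}, a Sylow pro-$p$ subgroup of $\Aut T_p$. The size of a closed subgroup $G\le W_p$ is measured by the ratios
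$$\frac{\log_p|G:\St_G(n)|}{\log_p|W_p:\St_{W_p}(n)|}=\frac{p-1}{p^n-1}\log_p|G:\St_G(n)|.$$
Their lower limit is the \textit{Hausdorff dimension} of $G$ in $W_p$ \cite{BarneaShalev}, and their upper limit is its \textit{upper box dimension}. Dimensions in $\Aut T$ are defined in the same way.

By Grigorchuk's dichotomy \cite{Grigorchuk}, a just-infinite pro-$p$ group is either branch or virtually a finite direct power of a hereditarily just-infinite group. In his work on the unramified Fontaine--Mazur conjecture, Boston proposed that dimension tells the two cases apart; see \cite[Problem 9]{BostonNH} and \cite[Conjecture 1]{BostonTree}.

\begin{Conjecture}[Boston, 2000]
\label{Conjecture: Boston}
Let $G$ be a just-infinite pro-$p$ group. Then $G$ is branch precisely when some embedding of $G$ in $W_p$ has image of positive Hausdorff dimension.
\end{Conjecture}

Abért and Virág \cite{AbertVirag} showed that one-dimensional groups resemble branch groups in several ways. Later, Fariña-Asategui constructed zero-dimensional just-infinite branch subgroups of $W_p$ in \cite{Spectra}. In \cite{Rigidity}, he used a rigidity theorem to show that all branch actions of these groups on $T_p$ are zero-dimensional, and thereby disproved Conjecture~\ref{Conjecture: Boston}.

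Those counterexamples depend on Hausdorff dimension being a \textit{lower} limit. The estimate in \cite{Rigidity} is made along a very sparse set of levels. One level further down the groups are large again: their upper box dimension is at least $1-1/p$; see Remark~\ref{remark: earlier examples}. This leaves open whether Conjecture~\ref{Conjecture: Boston} holds for the upper box dimension. It also leaves open the much weaker assertion that every just-infinite branch pro-$p$ group has an embedding in which $\log_p|G:\St_G(n)|$ is exponential in $n$, or at least quadratic in $n$, for infinitely many $n$.

Our main result refutes all of these statements. Following \cite{Intersection}, the \textit{intersection growth} $i_G(N)$ of a group $G$ is the index of the intersection of all subgroups of $G$ of index at most $N$.

\begin{Theorem}
\label{Theorem: main}
Let $p$ be a prime and let $\omega:\mathbb{N}\to\mathbb{R}$ tend to infinity. There exists a just-infinite branch pro-$p$ group $G\le W_p$ with the following properties, where $C$ depends only on $p$.
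\begin{enumerate}[\normalfont(i)]
\item For every homomorphism $\rho:G\to \Aut T_p$ and every $n\ge 2$,
$$\log_p|\rho(G):\St_{\rho(G)}(n)|\le \log_p i_G(p^n)\le n\exp\big(C\sqrt{\log n}\big).$$
\item For all sufficiently large $n$,
$$\log_p|G:\St_G(n)|\le n\,\omega(n).$$
\end{enumerate}
\end{Theorem}

The bound in (i) is $n^{1+o(1)}$, whereas positive dimension requires order $p^n$. It holds at every level and uniformly in $\rho$, which need not be branch or level-transitive. Since it is a bound on intersection growth, it applies to all other trees as well.

\begin{Corollary}
\label{Corollary: all trees}
Let $G$ be as in Theorem~\ref{Theorem: main} and let $T$ be any spherically homogeneous rooted tree. The image of every homomorphism $G\to\Aut T$ has upper box dimension zero, and hence Hausdorff dimension zero, in $\Aut T$. The same holds with $W_p$ in place of $\Aut T$.
\end{Corollary}

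An elementary argument gives a lower bound valid for all branch groups.

\begin{Proposition}
\label{Proposition: lower bound}
If $G\le \Aut T$ is branch, then
$$\lim_{n\to\infty}\frac{\log|G:\St_G(n)|}{\log|T(n)|}=\infty.$$
\end{Proposition}

Thus Theorem~\ref{Theorem: main}(ii) is best possible. In Theorem~\ref{Theorem: main}(i), the exponent $1$ of $n$ is optimal and the second factor cannot be replaced by a constant.

Our second result concerns the other side of the dichotomy, where we find groups with very large congruence quotients.

\begin{Theorem}
\label{Theorem: hereditary}
For every prime $p$ and every $\epsilon>0$ there exists a hereditarily just-infinite pro-$p$ group $H\le W_p$ such that, for all sufficiently large $n$,
$$\log_p|H:\St_H(n)|\ge p^{(1-\epsilon)n}.$$
\end{Theorem}

Call a property of sequences a \textit{largeness condition} if, whenever $(a_n)$ has it and $b_n\ge a_n$ for all large $n$, the sequence $(b_n)$ has it too. Positive Hausdorff dimension, positive upper box dimension, and exponential or superpolynomial growth are all largeness conditions on the sequence $\log_p|G:\St_G(n)|$. Theorems~\ref{Theorem: main} and~\ref{Theorem: hereditary} show that no such condition repairs Conjecture~\ref{Conjecture: Boston}.

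\begin{Corollary}
\label{Corollary: no repair}
Let $p$ be a prime. There is no largeness condition $\mathcal{P}$ such that the branch groups are exactly the just-infinite pro-$p$ groups having an embedding in $W_p$ whose sequence of logarithmic orders of congruence quotients satisfies $\mathcal{P}$.
\end{Corollary}

The proofs do not use rigidity. In Section~\ref{section: elementary}, we consider the group generated by the elementary $3\times3$ matrices over a profinite algebra. We show that if an ideal is a vector space over a large field, then every subgroup of small index contains the elementary matrices over its square. In Section~\ref{section: algebra}, we construct a finitely generated algebra of functions on $\partial T_p$ with ideals for which the degree of this field is almost as large as the codimension. In Section~\ref{section: branch}, we let the resulting matrix-valued functions act on their own domain by translations. This gives a branch group, and proves Theorem~\ref{Theorem: main}. Theorem~\ref{Theorem: hereditary} is proved in Section~\ref{section: hereditary}.

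Several ingredients have precedents. Storing infinitely many elements in one generator is the device behind the groups in \cite{Spectra}, and behind embedding theorems for algebras such as those in \cite{Wreath}. The weights in Section~\ref{section: algebra} are Toeplitz sequences, one of them the period-doubling sequence. Twisting a matrix group by letting it act on its own coefficients is in the spirit of Ershov's construction in \cite{Ershov}. Section~\ref{section: hereditary} uses the known fact that the monomial algebra of a uniformly recurrent word is just-infinite \cite{Monomial}.

We do not determine the exact order of the factor $n^{o(1)}$ that is needed in Theorem~\ref{Theorem: main}(i). In particular, we leave the following open.

\begin{Question}
Given $\omega$ tending to infinity, is there a just-infinite branch pro-$p$ group $G$ with $\log_p i_G(p^n)\le n\,\omega(n)$ for all large $n$?
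\end{Question}

\subsection*{\textit{\textmd{Notation}}}
Groups act on the right, $[g,h]:=g^{-1}h^{-1}gh$, and $G'$ is the commutator subgroup of $G$. Spans and dimensions are over $\F_p$ unless another field is named. The constants in $O(\cdot)$ depend only on $p$.

We identify $\partial T_p$ with $X:=\F_p^{\mathbb{N}}$ and write $x_1,x_2,\dotsc:X\to\F_p$ for the coordinates. We write $\C_k$ for the algebra of functions $X\to \F_p$ depending only on $x_1,\dotsc,x_k$, so that $\C_0=\F_p$. In these terms, $W_p$ consists of the maps $\gamma:X\to X$ such that
\begin{align}
\label{align: Wp}
x_k\circ\gamma-x_k\in \C_{k-1}\quad\text{for all }k\ge 1,
\end{align}
and $\gamma\in\St_{W_p}(n)$ if and only if these differences vanish for $k\le n$.

\section{Elementary groups over profinite algebras}
\label{section: elementary}

This section contains the two general lemmas that turn information on ideals into information on subgroups.

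Let $R=\F_p\oplus\m$ be a profinite associative $\F_p$-algebra, where $\m$ is an open ideal whose powers tend to $0$. Assume that $R$ is topologically generated, as a unital algebra, by $d$ elements of $\m$. Then $1+M_3(\m)$ is a pro-$p$ group. Let $\varepsilon_{ij}$ denote the matrix units, and put $e_{ij}(a):=1+a\varepsilon_{ij}$ for $i\ne j$. If $\{i,j,l\}=\{1,2,3\}$, then
\begin{align}
\label{align: Steinberg}
e_{ij}(a)e_{ij}(b)=e_{ij}(a+b)\quad\text{and}\quad [e_{il}(a),e_{lj}(b)]=e_{ij}(ab).
\end{align}
Let $E(R)$ be the closed subgroup generated by all $e_{ij}(a)$ with $a\in\m$. For an open ideal $J\subseteq\m$, let $E(R,J)$ be the closed normal subgroup of $E(R)$ generated by all $e_{ij}(a)$ with $a\in J$.

\begin{lemma}
\label{lemma: index}
For every open ideal $J\subseteq\m$, the subgroup $E(R,J)$ is open and
$$\log_p|E(R):E(R,J)|\le 60d\dim R/J.$$
\end{lemma}
\begin{proof}
By \eqref{align: Steinberg}, the group $E(R)$ is topologically generated by the $6d$ elements $e_{ij}(a)$ with $a$ a generator of $R$. Their orders divide $p$.

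The subgroup $Z:=E(R)\cap(1+M_3(J))$ has index at most $p^{9\dim R/J}$. The diagonal entries of a matrix in $1+M_3(J)$ are units. Hence row and column operations with coefficients in $J$ show that each element of $Z$ is congruent modulo $E(R,J)$ to a matrix $\delta=\mathrm{diag}(\delta_1,\delta_2,\delta_3)$ with $\delta_i\in1+J$. Since
$$[e_{ij}(a),\delta]=e_{ij}(\delta_i^{-1}a\delta_j-a)\in E(R,J),$$
the subgroup $Z$ is central modulo $E(R,J)$.

Let $Q$ be a finite continuous quotient of $E(R)/E(R,J)$, and let $g_1,\dotsc,g_{6d}$ be the images of the above generators. As $Q$ is nilpotent, each element of $Q'$ has the form $[h_1,g_1]\dotsb[h_{6d},g_{6d}]$ with $h_s\in Q$; see \cite[Lemma 1.23]{DDMS}. Each $h_s$ matters only modulo the centre, so $|Q'|\le|E(R):Z|^{6d}$. Also $|Q:Q'|\le p^{6d}$. Thus $\log_p|Q|\le 6d+54d\dim R/J$ for every such $Q$.
\end{proof}

\begin{lemma}
\label{lemma: large field}
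Let $I,J\subseteq\m$ be open ideals with $I$ contained in the closure of $J^2$.
\begin{enumerate}[\normalfont(i)]
\item The closure of $E(R,J)'$ contains $E(R,I)$.
\item Assume that the non-unital ring $J$ is an algebra over a finite field $F\supseteq \F_p$. Then every open subgroup $H\le E(R)$ with $|E(R):H|^2<|F|$ contains $E(R,I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{align: Steinberg}, as $E(R,J)'$ is normal in $E(R)$. For (ii), take $a,b\in J$ and $\{i,j,l\}=\{1,2,3\}$. The additive subgroups
$$V_1:=\{\alpha\in F\mid e_{il}(\alpha a)\in H\}\quad\text{and}\quad V_2:=\{\beta\in F\mid e_{lj}(\beta b)\in H\}$$
have index at most $|E(R):H|$ in $F$, so $\dim V_1+\dim V_2>\dim F$. For any non-zero linear map $f:F\to\F_p$, the bilinear form $(\alpha,\beta)\mapsto f(\alpha\beta)$ is non-degenerate, so it cannot vanish on $V_1\times V_2$. Therefore the products $\alpha\beta$ with $\alpha\in V_1$ and $\beta\in V_2$ span $F$. Writing $1=\sum_s\alpha_s\beta_s$ accordingly, we get
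$$e_{ij}(ab)=\prod_s[e_{il}(\alpha_sa),e_{lj}(\beta_sb)]\in H.$$
As $H$ is closed, it contains $e_{ij}(I)$. The same applies to every conjugate of $H$, so $H\ge E(R,I)$.
\end{proof}

\section{An algebra of functions on the boundary}
\label{section: algebra}

Here we construct two algebras $B\subseteq A$. The homogeneous components of $B$ are vector spaces over rapidly growing fields. The algebra $A$ consists of functions $X\to B$. It is obtained from $B$ by adding one generator, which records all the coordinates $x_k$.

We first fix the parameters. Put $c_0:=0$. For $k\ge1$, choose recursively an integer $\lambda_k$ so large that
\begin{align}
\label{align: parameters}
\lambda_k\ge kp^k,\qquad 2^{\lambda_k}\ge c_{k-1},\qquad \omega(n)\ge p^k\ \text{ for all }n\ge 2^{\lambda_k},
\end{align}
and set
$$\mu_k:=\lambda_k+k+6,\qquad N_k:=2^{\lambda_k+2}+1,\qquad c_k:=2^{\mu_k+5}p.$$
Note that $\lambda_k<\mu_k<\lambda_{k+1}$ and $k<N_k\le 2^{\mu_k-k-3}$.

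\subsection{The algebra $B$}

Let $\Omega:=\mathbb{Z}_2\setminus\mathbb{Z}$, where $\mathbb{Z}_2$ is the ring of $2$-adic integers. For $i\in\Omega$, let $\lambda(i)<\mu(i)$ be the positions of the two lowest non-zero binary digits of $i$, so that $i\equiv 2^{\lambda(i)}+2^{\mu(i)}\pmod{2^{\mu(i)+1}}$.

For integers $0\le\lambda<\mu$, choose $\alpha_{\lambda,\mu}\in\overline{\F}_p$ of degree $2^{\binom{\mu}{2}+\lambda+1}$ over $\F_p$. For $r\ge1$, let $F_r\subset\overline{\F}_p$ be the field with
$$[F_r:\F_p]=2^{\binom r2}.$$
As $(\lambda,\mu)$ runs over the pairs with $\mu<r$, the number $\binom{\mu}{2}+\lambda+1$ takes each of the values $1,\dotsc,\binom r2$ once. So the corresponding elements $\alpha_{\lambda,\mu}$ generate the successive steps of a tower of quadratic extensions. The products of subsets of them therefore form a basis of $F_r$.

Define three functions $y,y',w:\Omega\to\overline{\F}_p$ as follows:
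\begin{itemize}
\item $y$ is the indicator function of the set of $i$ with $\lambda(i)$ even;
\item $y'$ is the indicator function of the set of $i$ with $(\lambda(i),\mu(i))=(\lambda_k,\mu_k)$ for some $k\ge1$;
\item $w(i):=\alpha_{\lambda(i),\mu(i)}$.
\end{itemize}
A \textit{letter} is one of the eight products of a subset of $\{y,y',w\}$, the empty product being $1$. A \textit{monomial of length $n$} is a function
$$i\mapsto\phi_0(i)\phi_1(i+1)\dotsb\phi_{n-1}(i+n-1),$$
where each $\phi_s$ is a letter. Let $\Phi_n$ be the span of the monomials of length $n$, so that $\Phi_0=\F_p$.

By a \textit{class modulo $2^r$} we mean the intersection of $\Omega$ with a coset of $2^r\mathbb{Z}_2$. The $r+1$ classes of $0,1,2,4,\dotsc,2^{r-1}$ are called \textit{singular}, and the others \textit{regular}. On a regular class, $\lambda(i)$ and $\mu(i)$ are constant and smaller than $r$. Hence every letter is constant there, with value in $F_r$.

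\begin{lemma}
\label{lemma: monomials}
Let $r\ge1$.
\begin{enumerate}[\normalfont(i)]
\item If $n\ge2^{r+1}$, then $\alpha 1_\Delta\Phi_n\subseteq\Phi_n$ for every $\alpha\in F_r$ and every class $\Delta$ modulo $2^r$.
\item If $n\le2^r$, then the $F_r$-span of $\Phi_n$ has $F_r$-dimension at most $2^r8^{r+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a monomial with letters $\phi_0,\dotsc,\phi_{n-1}$, and let $\Delta$ be a class modulo $2^r$. Let $f_\Delta$ be the monomial obtained by replacing $\phi_s$ with $1$ whenever $\Delta+s$ is regular. Then
\begin{align}
\label{align: restriction}
1_\Delta f\in F_r1_\Delta f_\Delta.
\end{align}
If $n\le2^r$, then $\Delta+s$ is singular for at most $r+1$ values of $s<n$. So there are at most $8^{r+1}$ possibilities for $f_\Delta$ for each $\Delta$. This proves (ii).

Now let $n\ge2^{r+1}$. We claim that the values $y(i+s)$ with $0\le s<n$ determine $i$ modulo $2^r$. Indeed, suppose that $i-j$ has $2$-adic valuation $c<r$. Choose $0\le s<2^{c+2}$ with $\lambda(i+s)=c+1$. Then $\lambda(j+s)=c$, so $y(i+s)\ne y(j+s)$, proving the claim.

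It follows that $1_\Delta$ is a polynomial over $\F_p$ in the functions $y(\cdot+s)$ with $0\le s<n$. As $y^2=y$, multiplication by any of these functions preserves $\Phi_n$. Thus $1_\Delta\Phi_n\subseteq\Phi_n$.

For each pair $\lambda<\mu<r$ there is some $0\le s<2^r$ such that $\Delta+s$ is the regular class of $2^\lambda+2^\mu$, and different pairs give different $s$. Changing the letter of $f_\Delta$ at this $s$ from $1$ to $w$ multiplies $1_\Delta f_\Delta$ by $\alpha_{\lambda,\mu}$. Doing this for an arbitrary set of pairs produces each element of our basis of $F_r$ as a factor. Hence $F_r1_\Delta f_\Delta\subseteq\Phi_n$, and (i) follows from \eqref{align: restriction}.
\end{proof}

Let $\mathcal{R}$ be the $\overline{\F}_p$-algebra of formal series $\sum_{n\ge0}f_nt^n$, with arbitrary functions $f_n:\Omega\to\overline{\F}_p$ as coefficients and with multiplication
$$(ft^m)(gt^n)=f\,g(\cdot+m)\,t^{m+n}.$$
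We give $\mathcal{R}$ the $t$-adic topology and define
$$B_n:=\Phi_nt^n,\qquad B_{\ge n}:=\prod_{m\ge n}B_m,\qquad B:=B_{\ge0}.$$
Each $B_n$ is finite, and $B_{m+n}$ is spanned by $B_mB_n$. So $B$ is a profinite $\F_p$-algebra as in Section~\ref{section: elementary}, with eight generators.

\subsection{The algebra $A$}

For $k\ge1$, let $u_k$ be the indicator function of the set $\{i\in\Omega\mid\lambda(i)=\mu_k\}$, and put $z_k:=u_kt^{N_k}$. If $\Delta$ is the class of $0$ modulo $2^{\lambda_k+1}$, then
$$u_k=1_\Delta\, y'(\cdot+2^{\lambda_k}).$$
Indeed, for $i\in\Delta$ the two lowest non-zero digits of $i+2^{\lambda_k}$ are at positions $\lambda_k$ and $\lambda(i)$. Hence $z_k\in B_{N_k}$ by Lemma~\ref{lemma: monomials}(i).

From now on we work in the $\overline{\F}_p$-algebra $\mathcal{R}^X$ of all functions $X\to\mathcal{R}$, with the topology of uniform convergence. It contains $B$ as constant functions, and it contains each $\C_k$ in its centre. Let $A$ be the closed $\F_p$-subalgebra generated by $B$ and
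$$z:=\sum_{k\ge1}x_kz_k.$$
Let $\kappa(n)$ be the number of $k\ge1$ with $N_k\le n$. Then
\begin{align}
\label{align: ambient}
A\subseteq\prod_{n\ge0}\C_{\kappa(n)}B_n,
\end{align}
where $\C_kB_n$ denotes the span of the products, since the right-hand side is a closed subalgebra containing $B$ and $z$. Each factor in \eqref{align: ambient} is finite. So $A$ is an algebra as in Section~\ref{section: elementary}, with nine generators, and its ideal $\m$ consists of the elements whose coefficient of $t^0$ vanishes.

For $n\ge1$, let $J_n\subseteq\m$ be the closed ideal of $A$ generated by $B_n$. These ideals form a descending chain, and the elements of $J_n$ take values in $B_{\ge n}$. Since $B_nB_n$ spans $B_{2n}$, and by Lemma~\ref{lemma: monomials}(i), we have
\begin{align}
\label{align: ideals}
J_{2n}\subseteq\overline{J_n^2},\quad\text{and}\quad J_n\text{ is an $F_r$-algebra if }n\ge2^{r+1}.
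\end{align}

The next lemma recovers the individual coordinates $x_k$ from $z$.

\begin{lemma}
\label{lemma: extraction}
If $k\ge0$, $n\ge1$ and $m\ge n+c_k$, then $\C_kB_m\subseteq J_n$.
\end{lemma}
\begin{proof}
The case $k=0$ is clear. For $k\ge1$, we first show that
\begin{align}
\label{align: one coordinate}
x_kB_\ell\subseteq A\quad\text{for }\ell:=2^{\mu_k+4}.
\end{align}
Put $r:=\mu_k+2$. Let $f$ be a monomial of length $\ell$ and let $\Delta$ be a class modulo $2^r$. Choose $s$ with $2\cdot2^r\le s<3\cdot2^r$ such that $\Delta+s$ is the class of $2^{\mu_k}+2^{\mu_k+1}$. Since $N_k\le2^{\mu_k}$, we have $s+N_k\le\ell$, and the classes $\Delta+s,\dotsc,\Delta+s+N_k-1$ are all regular. The letters of $f$ in positions $s,\dotsc,s+N_k-1$ therefore contribute a constant $\beta\in F_r$ on $\Delta$. So
$$1_\Delta ft^\ell=b_1t^{N_k}b_2,\quad\text{where } b_1:=\beta1_\Delta f_1t^s,$$
for some $f_1\in\Phi_s$ and $b_2\in B$. By Lemma~\ref{lemma: monomials}(i), we have $b_1\in B$. On $\Delta+s$ we have $u_k=1$, and $u_l=0$ for $l\ne k$. Thus $b_1z=x_kb_1t^{N_k}$, and
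$$x_k1_\Delta ft^\ell=b_1zb_2\in A.$$
Summing over $\Delta$ gives \eqref{align: one coordinate}.

Now $\C_k$ is spanned by the products $x_1^{a_1}\dotsb x_k^{a_k}$ with $0\le a_j<p$, and for these $\sum_ja_j2^{\mu_j+4}\le c_k$. Splitting $B_{c_k}$ into factors and applying \eqref{align: one coordinate} to each, we obtain $\C_kB_{c_k}\subseteq A$. Multiplying by $B_{m-c_k}\subseteq J_n$ finishes the proof.
\end{proof}

\begin{lemma}
\label{lemma: invariance}
For $\gamma\in W_p$, the map $a\mapsto a\circ\gamma$ is a continuous automorphism of $A$ preserving each $J_n$. If $\gamma\in\St_{W_p}(k)$ and $n\le2^{\lambda_{k+1}}$, then it induces the identity on $A/J_n$.
\end{lemma}
\begin{proof}
This map is a continuous automorphism of $\mathcal{R}^X$ fixing $B$ pointwise. Let $\gamma\in\St_{W_p}(k)$, where $k\ge0$. Then
$$z\circ\gamma-z=\sum_{l>k}(x_l\circ\gamma-x_l)z_l.$$
By \eqref{align: Wp}, the $l$th term lies in $\C_{l-1}B_{N_l}$. As $N_l\ge2^{\lambda_l}+c_{l-1}$, it lies in $J_{2^{\lambda_l}}$ by Lemma~\ref{lemma: extraction}. Hence $z\circ\gamma-z\in J_{2^{\lambda_{k+1}}}$. The same holds for $\gamma^{-1}$, and all the assertions follow.
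\end{proof}

\subsection{The codimension of the ideals $J_n$}

By \eqref{align: ideals}, the ideal $J_{2^{r+1}}$ is a vector space over a field of degree $2^{\binom r2}$. We now show that its codimension is not much larger than this degree.

\begin{proposition}
\label{proposition: codimension}
For $r\ge1$ we have $\dim A/J_{2^r}\le2^{\binom r2+O(r)}$. In particular, every $J_n$ is open in $A$.
\end{proposition}
\begin{proof}
Put $n:=2^r$. Let $K\ge0$ be minimal with $2^{\mu_{K+1}}\ge32n$, and put $L:=2(n+c_K)$. By minimality, $K\le r+5$ and $c_K\le2^{10}pn$. By \eqref{align: parameters}, we also have $c_K\le2^{\mu_{K+1}-7}$. Therefore
\begin{align}
\label{align: L}
3L\le2^{13}pn\quad\text{and}\quad 3L<2^{\mu_{K+1}-1}.
\end{align}
Define
$$z':=\sum_{k\le K}x_kz_k,\qquad z'':=z-z',\qquad P:=\sum_{m=0}^{3L}\C_KB_m.$$

\smallskip
\noindent\textit{Step 1: every product of at most $L$ factors from $B_1\cup\{z'\}$ lies in $P$.} Consider a non-zero product $ft^m$ of at most $L$ factors from $B_1\cup\{z_1,\dotsc,z_K\}$. It suffices to show that $m\le3L$. Choose $i$ with $f(i)\ne0$. Each occurrence of $z_k$ contributes a factor $u_k(i+s)$ to $f(i)$, for distinct values $0\le s<m$. Since $u_k$ is supported on a single class modulo $2^{\mu_k+1}$, there are at most $2^{-\mu_k-1}m+1$ such occurrences. Using $N_k\le2^{\mu_k-k-3}$, we get
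$$m\le L+\sum_{k\le K}N_k\big(2^{-\mu_k-1}m+1\big)\le L+\frac m2+c_K.$$
Hence $m\le 2L+2c_K\le3L$.

\smallskip
\noindent\textit{Step 2: we have $z''Pz''=0$.} Suppose that $z_kbz_l\ne0$, where $k,l>K$, $b\in B_m$ and $m\le3L$. Then $u_k(i)u_l(i+N_k+m)\ne0$ for some $i$, so $2^{\mu_{K+1}}$ divides $N_k+m$. The residue of $N_k$ modulo $2^{\mu_{K+1}}$ is $N_{K+1}$ if $k=K+1$, and it is $1$ otherwise. In both cases it lies between $1$ and $2^{\mu_{K+1}-1}$. This contradicts \eqref{align: L}.

\smallskip
By a \textit{word} we mean a product of factors from $B_1\cup\{z\}$, and its \textit{length} is the number of factors. Expand a word of length at most $L$ using $z=z'+z''$. By Steps 1 and 2, all terms with two or more factors $z''$ vanish. So the word lies in the span of $P\cup Pz''P$.

\smallskip
\noindent\textit{Step 3: every word of length $L$ lies in $J_n$.} Write the word as $\pi_1\pi_2$, where $\pi_1,\pi_2\in A$ are words of length $n+c_K$. Let $\pi_j'$ be obtained from $\pi_j$ by replacing each $z$ with $z'$. Then $\pi_j'\in J_n$ by Lemma~\ref{lemma: extraction}. Every term in the expansion of $(\pi_1-\pi_1')(\pi_2-\pi_2')$ has at least two factors $z''$, so this product is zero. Hence
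$$\pi_1\pi_2=\pi_1'\pi_2+\pi_1\pi_2'-\pi_1'\pi_2'\in J_n.$$

\smallskip
As $J_n$ is a closed ideal, Step 3 shows that the words of length less than $L$ span $A/J_n$. It remains to bound the dimension of the span of $P\cup Pz''P$. By \eqref{align: L}, we have $3L\le2^{r'}$ for some $r'=r+O(1)$. By Lemma~\ref{lemma: monomials}(ii), the $F_{r'}$-span of $P$ has $F_{r'}$-dimension at most
$$M:=p^K(2^{r'}+1)2^{r'}8^{r'+1}=2^{O(r)}.$$
Since $F_{r'}$ is central in $\mathcal{R}^X$, the $F_{r'}$-span of $P\cup Pz''P$ has $F_{r'}$-dimension at most $M+M^2$. Therefore
\begin{align*}
\dim A/J_n&\le2^{\binom{r'}2}(M+M^2)=2^{\binom r2+O(r)}.\qedhere
\end{align*}
\end{proof}

\section{A branch group with only small actions}
\label{section: branch}

In this section we prove Theorem~\ref{Theorem: main} and discuss its sharpness. We write
$$S:=E(B),\qquad U:=E(A),\qquad U(m):=E(A,J_{2^m})\quad\text{for }m\ge1.$$
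Evaluation at a point of $X$ maps $U$ to $S$. So we regard $U$ as a group of functions $X\to S$ under pointwise multiplication; it contains the constant functions. By Lemma~\ref{lemma: index} and Proposition~\ref{proposition: codimension}, each $U(m)$ is open in $U$ and
\begin{align}
\label{align: index of U(m)}
\log_p|U:U(m)|\le2^{\binom m2+O(m)}.
\end{align}

\subsection{Definition of the group}

The open normal subgroups $S\cap(1+M_3(B_{\ge n}))$, for $n\ge1$, descend strictly, as the elements $e_{12}(t^n)$ show. Refine them to a chain $S=S_0>S_1>\dotsb$ of open normal subgroups with $|S_{k-1}:S_k|=p$. Then $S_{k-1}/S_k$ is central in $S/S_k$, and
\begin{align}
\label{align: Sk}
S\cap(1+M_3(B_{\ge k+1}))\le S_k.
\end{align}
Choose $s_k\in S_{k-1}\setminus S_k$. We identify $X$ with $S$ through the homeomorphism
$$\xi\mapsto s_1^{x_1(\xi)}s_2^{x_2(\xi)}\dotsb,$$
with exponents taken in $\{0,\dotsc,p-1\}$. The vertices at level $k$ become the cosets of $S_k$. Moreover,
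\begin{align}
\label{align: digits}
\xi^{-1}\eta\equiv s_k^{x_k(\eta)-x_k(\xi)}\pmod{S_k}\quad\text{whenever }\xi\equiv\eta\pmod{S_{k-1}}.
\end{align}

For $g\in U$, define
$$\tau_g:X\to X,\qquad \xi\mapsto\xi\,g(\xi),$$
and put $G:=\{\tau_g\mid g\in U\}$. We also put
$$V_k:=\{g\in U\mid g(\xi)\in S_k\text{ for all }\xi\in X\},$$
which is a closed normal subgroup of $U$.

\begin{lemma}
\label{lemma: G is a group}
The set $G$ is a closed level-transitive subgroup of $W_p$, and $\tau:U\to G$ is a homeomorphism. For $k\ge0$, we have $\St_G(k)=\tau(V_k)$ and
$$\log_p|G:\St_G(k)|=\log_p|U:V_k|\le kp^{\kappa(k)}.$$
\end{lemma}
\begin{proof}
Let $g\in U$ and $k\ge1$. By \eqref{align: ambient} and \eqref{align: Sk}, the coset $g(\xi)S_k$ depends only on the first $\kappa(k)$ coordinates of $\xi$. This gives the bound on $|U:V_k|$.

Suppose that $\xi\equiv\eta\pmod{S_{k-1}}$. Since $\kappa(k)\le k-1$, we have $g(\xi)\equiv g(\eta)\pmod{S_k}$. As $S_{k-1}/S_k$ is central,
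$$(\xi g(\xi))^{-1}\eta g(\eta)\equiv\xi^{-1}\eta\pmod{S_k}.$$
By \eqref{align: digits}, the function $x_k\circ\tau_g-x_k$ takes the same value at $\xi$ and at $\eta$. Thus $\tau_g\in W_p$ by \eqref{align: Wp}.

The automorphisms $\tau_g$ and $\tau_h$ agree on level $k$ if and only if $gV_k=hV_k$. Hence $\tau$ is continuous and injective, so it is a homeomorphism onto the compact set $G$. Directly from the definition,
\begin{align}
\label{align: product}
\tau_g\tau_h=\tau_{g\cdot(h\circ\tau_g)},
\end{align}
and $h\circ\tau_g\in U$ by Lemma~\ref{lemma: invariance}. Thus $G$ is a closed submonoid of a profinite group, and therefore a subgroup. The statements on $\St_G(k)$ follow from the first sentence of this paragraph. Finally, the constant functions already act transitively on $X$.
\end{proof}

The map $\tau$ is not claimed to be a homomorphism. The following lemma shows that it becomes one modulo $U(m)$, once we pass to a subgroup of small index. We write $G(m):=\tau(U(m))$, and we let $k(m)$ be the number of $k\ge1$ with $\lambda_k<m$. By \eqref{align: Sk},
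\begin{align}
\label{align: U in V}
U(m)\le V_k\quad\text{whenever }k<2^m.
\end{align}

\begin{lemma}
\label{lemma: untwisting}
Let $m\ge1$ and $k:=k(m)$. Then $k\le m$ and $|U:V_k|\le p^m$, and
$$\theta_m:\St_G(k)\to V_k/U(m),\qquad\tau_g\mapsto gU(m)$$
is a continuous surjective homomorphism with kernel $G(m)$. In particular, $G(m)$ is an open subgroup of $G$ of index $|U:U(m)|$.
\end{lemma}
\begin{proof}
By \eqref{align: parameters} we have $kp^k\le m$. Thus $|U:V_k|\le p^m$ by Lemma~\ref{lemma: G is a group}, and $U(m)\le V_k$ by \eqref{align: U in V}.

Let $\gamma\in\St_G(k)$. Since $m\le\lambda_{k+1}$, Lemma~\ref{lemma: invariance} shows that $h\mapsto h\circ\gamma$ is a continuous automorphism of $U$ which preserves $U(m)$ and fixes each $e_{ij}(a)$ modulo $U(m)$. So it induces the identity on $U/U(m)$. By \eqref{align: product}, the map $\theta_m$ is a homomorphism. The remaining assertions follow from Lemma~\ref{lemma: G is a group}.
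\end{proof}

The subgroups $G(m)$ descend and have trivial intersection. By compactness, every open subgroup of $G$ contains one of them.

\subsection{Branchness and just-infiniteness}

\begin{proposition}
\label{proposition: branch}
The group $G\le W_p$ is branch and just-infinite.
\end{proposition}
\begin{proof}
Fix $k\ge1$. For a vertex $v$ at level $k$, let $1_v\in\C_k$ be the indicator function of the set of rays through $v$. Let $U_v$ consist of those $g\in U$ which equal $1$ outside this set. Each $U_v$ is a closed normal subgroup of $U$, and $\tau(U_v)\subseteq\rist_G(v)$. If $g_v\in U_v$ for each $v$, then $\tau_{\prod_vg_v}=\prod_v\tau_{g_v}$, because the supports are disjoint. Hence $\tau(\prod_vU_v)\subseteq\Rist_G(k)$.

Choose $m_0$ with $2^{m_0}>c_k$. By Lemma~\ref{lemma: extraction} and the centrality of $1_v$, we have $1_vJ_{2^{m_0}}\subseteq J_1\subseteq\m$. So, for $a\in J_{2^{m_0}}$,
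$$e_{ij}(a)=\prod_ve_{ij}(1_va)\in\prod_vU_v.$$
It follows that $U(m_0)\le\prod_vU_v$, and therefore $G(m_0)\le\Rist_G(k)$. Thus $G$ is branch.

Now let $N$ be a non-trivial closed normal subgroup of $G$. We start with the usual double commutator argument. Some $g\in N$ moves a vertex $v$, say at level $k$. For $h_1,h_2\in\rist_G(v)$ we then have $[h_1,h_2]=[[g,h_1],h_2]\in N$. By level-transitivity,
$$N\ge\Rist_G(k)'\ge G(m_0)'$$
for some $m_0$, which we may take to be at least $3$.

Let $H\ge N$ be an open subgroup, and let $m$ be minimal with $G(m)\le H$. Suppose that $m\ge m_0+2$. Then $k(m)\le m<2^{m-2}$, so $G(m-2)$ lies in the domain of $\theta_m$ by \eqref{align: U in V}. Lemma~\ref{lemma: large field}(i) and \eqref{align: ideals} give
$$\theta_m\big(G(m-2)'\big)=U(m-2)'U(m)/U(m)\ge U(m-1)/U(m).$$
Hence $G(m-1)\le G(m-2)'G(m)\le H$, against the choice of $m$. So every open subgroup containing $N$ contains $G(m_0+1)$. As $N$ is closed, it is the intersection of these subgroups. Therefore $N$ is open.
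\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{Theorem: main}]
By Proposition~\ref{proposition: branch}, only the two estimates remain. If $n\ge N_1$, then $n\ge2^{\lambda_{\kappa(n)}}$, so $p^{\kappa(n)}\le\omega(n)$ by \eqref{align: parameters}. Thus (ii) follows from Lemma~\ref{lemma: G is a group}.

For (i), let $n\ge1$ and let $m(n)$ be the largest integer $m\ge4$ such that
\begin{align}
\label{align: m and n}
2^{\binom{m-3}2}\le2(n+m).
\end{align}
We claim that every open subgroup $H\le G$ of index at most $p^n$ contains $G(m(n))$. Let $m$ be minimal with $G(m)\le H$. We may assume that $m\ge4$. Put $k:=k(m)$ and
$$\widetilde H:=\tau^{-1}\big(H\cap\St_G(k)\big).$$
Since $H$ contains $\ker\theta_m$, the set $\widetilde H$ is the preimage in $V_k$ of $\theta_m(H\cap\St_G(k))$. By Lemma~\ref{lemma: untwisting}, it is an open subgroup of $U$ of index at most $p^{n+m}$. By the minimality of $m$, it does not contain $U(m-1)$.

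By \eqref{align: ideals}, we may apply Lemma~\ref{lemma: large field}(ii) with $I=J_{2^{m-1}}$, $J=J_{2^{m-2}}$ and $F=F_{m-3}$. This yields $|F_{m-3}|\le p^{2(n+m)}$, which is \eqref{align: m and n}. So $m\le m(n)$, as claimed.

The case $n=1$ shows that the Frattini subgroup of $G$ is open, so $G$ is topologically finitely generated. By Serre's theorem \cite[Theorem 1.17]{DDMS}, every subgroup of finite index in a finitely generated pro-$p$ group is open. Hence $i_G(p^n)\le|G:G(m(n))|$.

Let $n\ge2$ and $m:=m(n)$. From \eqref{align: m and n} we get $2^{\binom{m-3}2}\le4nm$, and so $m=O(\sqrt{\log n})$. Since $\binom m2=\binom{m-3}2+3m-6$, Lemma~\ref{lemma: untwisting} and \eqref{align: index of U(m)} give
$$\log_pi_G(p^n)\le2^{\binom m2+O(m)}\le n\,2^{O(m)}\le n\exp\big(C\sqrt{\log n}\big).$$
Finally, in any action of $G$ on $T_p$, the stabilizer of a vertex at level $n$ has index at most $p^n$. So the kernel of the action on level $n$ has index at most $i_G(p^n)$.
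\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary: all trees}]
Put $N:=|T(n)|$. By Theorem~\ref{Theorem: main}(i), the group induced by $G$ on $T(n)$ has logarithmic order at most $\log i_G(N)\le(\log N)^{1+o(1)}$. On the other hand, $\Aut T$ induces a group of order at least $2^{N/2}$ on $T(n)$, because $d!\ge2^{d/2}$ for $d\ge2$. So the ratio of the logarithmic orders tends to zero. The statement for $W_p$ is immediate from Theorem~\ref{Theorem: main}(i).
\end{proof}

\subsection{Sharpness and comparison with the earlier counterexamples}

\begin{proof}[Proof of Proposition~\ref{Proposition: lower bound}]
Fix $k$ and put $c:=|G:\Rist_G(k)|$. Let $n\ge k$. As $G$ is transitive on $T(n)$, each orbit of $\Rist_G(k)$ on $T(n)$ has at least $|T(n)|/c$ points. Each such orbit is an orbit of $\rist_G(v)$, for the vertex $v\in T(k)$ above it. So $\Rist_G(k)$ induces on $T(n)$ a direct product of $|T(k)|$ groups, each of order at least $|T(n)|/c$. Therefore
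$$\liminf_{n\to\infty}\frac{\log|G:\St_G(n)|}{\log|T(n)|}\ge|T(k)|,$$
and $k$ was arbitrary.
\end{proof}

\begin{remark}
\label{remark: earlier examples}
The closures of the groups $G_n=\langle A_n,b_n\rangle$ in \cite[Section 6]{Rigidity}, presented there for $p\ge5$, have upper box dimension at least $1-1/p$ in $W_p$. In this remark only, we use the notation of that section.

Let $h\in A_n$ move the last vertex of level $l_n$ to the vertex at which $b_n$ has section $d_i(a)$. Then $[b_n,b_n^h]$ has section $[d_i(a),b_{n+1}]$ at this vertex, and trivial sections on the rest of the level. The group $\St_{G_n}(l_n)$ projects onto $G_{n+1}$ at each vertex of level $l_n$ \cite[Proposition 6.6(ii)]{Spectra}, and $A_{n+1}$ is abelian. Hence $G_n'$ contains a copy of $G_{n+1}'$ below each vertex of level $l_n$. By induction, it contains a copy of $G_{n+k}'$ below each vertex of level $t_k^n$.

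Put $m:=n+k$. The element $b_m$ has exactly one non-trivial label at level $l_m$. So the commutators $[b_m,h]$ with $h\in A_m$ induce a group of logarithmic order $p^{l_m}-1$ on level $l_m+1$. For $t:=t_{k+1}^n=t_k^n+l_m$, we obtain
$$\log_p|G_n:\St_{G_n}(t+1)|\ge p^t(1-p^{-l_m}).$$
Dividing by $(p^{t+1}-1)/(p-1)$ and letting $k\to\infty$ gives the assertion.
\end{remark}

\section{Large hereditarily just-infinite groups}
\label{section: hereditary}

We finish with the proofs of Theorem~\ref{Theorem: hereditary} and Corollary~\ref{Corollary: no repair}. The group is again of the form $E(R)$, but now the algebra has very many small modules.

\subsection{A monomial algebra}

Fix an integer $q\ge1$ with $q/(q+4)>1-\epsilon$. There are minimal subshifts over finite alphabets with arbitrarily large topological entropy \cite{Grillenberger}. Choose one with entropy at least $q\log p$. Let $\mathcal{L}$ be the set of finite words occurring in it, and let $\mathcal{L}_n$ be the set of those of length $n$. Every word in $\mathcal{L}$ extends to longer words in $\mathcal{L}$, and:
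\begin{enumerate}[\normalfont(a)]
\item $|\mathcal{L}_n|\ge p^{qn}$, because the entropy equals $\inf_n\frac1n\log|\mathcal{L}_n|$;
\item each word in $\mathcal{L}$ occurs in all sufficiently long words in $\mathcal{L}$, by minimality;
\item for each $d\ge1$, no sufficiently long word in $\mathcal{L}$ has period $d$, because an infinite minimal subshift has no periodic point.
\end{enumerate}
Let $D_n$ be the $\F_p$-space with basis $\mathcal{L}_n$, and put $D_{\ge n}:=\prod_{m\ge n}D_m$ and $D:=D_{\ge0}$. The product of two words is their concatenation if this lies in $\mathcal{L}$, and zero otherwise. Then $D$ is an algebra as in Section~\ref{section: elementary}.

The first part of the next lemma is a form of the just-infiniteness of such algebras; compare \cite{Monomial}.

\begin{lemma}
\label{lemma: words}
Let $c,d\ge1$ and $f,f'\in D_d$ with $f\ne0$.
\begin{enumerate}[\normalfont(i)]
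\item For all large $n$, the space $D_n$ is spanned by elements $ufu'$ with $u,u'\in\mathcal{L}$ of length at least $c$.
\item There is $u\in\mathcal{L}$ of length at least $c$ with $fu\ne uf'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_0$ be the lexicographically largest word occurring in $f$. By (b), for large $n$ each $v\in\mathcal{L}_n$ can be written as $uv_0u'$ with $u$ and $u'$ of length at least $c$. Then $ufu'$ is a non-zero multiple of $v$ plus a combination of smaller words. This proves (i).

For (ii), choose a long word $u$ with $v_0u\in\mathcal{L}$. The word $v_0u$ occurs in $fu$. If it occurred in $uf'$, it would begin with $u$, and so it would have period $d$. This is excluded by (c).
\end{proof}

\begin{proposition}
\label{proposition: hereditary}
The pro-$p$ group $H:=E(D)$ is hereditarily just-infinite.
\end{proposition}
\begin{proof}
The group $H$ is clearly infinite. Let $N\ne1$ be a closed normal subgroup of an open subgroup $V\le H$. Put $\Gamma_n:=1+M_3(D_{\ge n})$ and choose $c\ge1$ with $H\cap\Gamma_c\le V$. Let $L_n\subseteq M_3(D_n)$ be the image of $N\cap\Gamma_n$ in $\Gamma_n/\Gamma_{n+1}\cong M_3(D_n)$. For matrices $Y$ and $Z$, write $\{Y,Z\}:=YZ-ZY$. Taking group commutators with elementary matrices in $V$ shows that
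$$\{L_n,a\varepsilon_{ij}\}\subseteq L_{n+s}\quad\text{for }a\in D_s,\ s\ge c\text{ and }i\ne j.$$

Choose $d\ge1$ and $0\ne Y=(y_{ij})\in L_d$. If $Y$ is diagonal, then $\{Y,u\varepsilon_{ij}\}=(y_{ii}u-uy_{jj})\varepsilon_{ij}$. So by Lemma~\ref{lemma: words}(ii) we may assume that $y_{ij}\ne0$ for some $i\ne j$. Let $l$ be the third index. For words $u,u',u''$ of length at least $c$, we compute
\begin{align*}
Z:=\{\{u\varepsilon_{li},Y\},u'\varepsilon_{ji}\}&=uy_{ij}u'\varepsilon_{li}+u'y_{il}u\,\varepsilon_{ji},\\
\{u''\varepsilon_{jl},Z\}&=u''uy_{ij}u'\varepsilon_{ji}.
\end{align*}
By Lemma~\ref{lemma: words}(i), applied with $2c$, we get $D_n\varepsilon_{ji}\subseteq L_n$ for all large $n$. Brackets with $u\varepsilon_{il}$ and $u\varepsilon_{lj}$ give the same conclusion in positions $(j,l)$ and $(l,i)$. Repeating this gives it in all six off-diagonal positions. Moreover,
$$\{a\varepsilon_{ji},b\varepsilon_{ij}\}=ab\,\varepsilon_{jj}-ba\,\varepsilon_{ii}.$$
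Hence there is $n_1\ge c$ such that
$$L_n+D_n\varepsilon_{ii}=M_3(D_n)\quad\text{for all }n\ge n_1\text{ and all }i.$$

Let $\Theta_i$ be the closed subgroup $1+D_{\ge n_1}\varepsilon_{ii}$. The last equality gives $\Gamma_n\subseteq N\Gamma_{n+1}\Theta_i$ for $n\ge n_1$. By induction and compactness, $\Gamma_{n_1}\subseteq N\Theta_i$. Now take any $\{i,j,l\}=\{1,2,3\}$ and $a,b\in D_{\ge n_1}$. Then $e_{il}(a)$ is congruent modulo $N$ to an element of $\Theta_i\cap V$, and this element commutes with $e_{lj}(b)$. So $e_{ij}(ab)\in N$ by \eqref{align: Steinberg}. As $N$ is closed, it contains $e_{ij}(D_{\ge2n_1})$ for all $i\ne j$.

The same argument applies to each of the finitely many $H$-conjugates of $N$. Their intersection is normal in $H$, so it contains $E(D,D_{\ge n})$ for some $n$. By Lemma~\ref{lemma: index}, the subgroup $N$ is open.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{Theorem: hereditary}]
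For $v\in\mathcal{L}_\ell$, let $M_v$ be the quotient of $D$ by the closed right ideal spanned by the words that are not prefixes of $v$. The group $H=E(D)$ acts continuously and linearly on the space of rows $M_v^3$, which has dimension $3\ell+3$. For $a\in D_\ell$, the matrix $e_{12}(a)$ acts non-trivially on $M_v^3$ exactly when $v$ occurs in $a$.

As $H$ is a pro-$p$ group, this action is unitriangular in a suitable basis. Let $H$ act in this way on the first $3\ell+3$ coordinates of $X$, and trivially on the others. By \eqref{align: Wp}, this defines a continuous homomorphism $\rho_v:H\to W_p$.

For each $\ell\ge1$, the vertex $0^{\ell-1}1$ of $T_p$ has $p^{q\ell}$ descendants at level $(q+1)\ell$. By (a), we may label them with distinct words $v\in\mathcal{L}_\ell$. The subtrees below all the labelled vertices, over all $\ell$, are pairwise disjoint. Let $H$ act through $\rho_v$ below the vertex labelled $v$, and trivially outside these subtrees. This gives a continuous homomorphism $\rho:H\to W_p$.

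If $n\ge(q+4)\ell+3$, then the group induced by $e_{12}(D_\ell)$ on level $n$ has logarithmic order at least $p^{q\ell}$. Taking $\ell=\lfloor(n-3)/(q+4)\rfloor$, we obtain
$$\log_p|\rho(H):\St_{\rho(H)}(n)|\ge p^{q\ell}\ge p^{(1-\epsilon)n}$$
for all large $n$. In particular $\rho(H)$ is infinite. By Proposition~\ref{proposition: hereditary}, the map $\rho$ is injective and $\rho(H)$ is the required group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary: no repair}]
Suppose that such a condition $\mathcal{P}$ exists. Then some embedding of the branch group of Theorem~\ref{Theorem: main} satisfies $\mathcal{P}$. Its sequence of logarithmic orders is eventually smaller than that of the group $H$ of Theorem~\ref{Theorem: hereditary} with $\epsilon=1/2$. So $H$ satisfies $\mathcal{P}$ as well. However, $H$ is just-infinite and not branch, a contradiction.
\end{proof}

\end{document}
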